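\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{ques1}{Question 1}

\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Obar}{\overline{\mathcal{O}}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
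\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RG}{R\Gamma}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{The prismatic cohomology ring of a finite flat group scheme is finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite flat group scheme, not necessarily commutative, over the ring of integers of a $p$-adic field. We prove that the Breuil--Kisin prismatic cohomology of $BG$ is a finitely generated algebra. For a smooth proper $G$-scheme $X$, we prove that the cohomology of $[X/G]$ is a finite module over this algebra. There is no restriction on $p$ or on the ramification. As a consequence, the torsion in these cohomology groups has an exponent that is bounded independently of the degree.
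\end{abstract}

\section{Introduction}

This article concerns the finite generation problem for cohomology rings in integral $p$-adic Hodge theory. By a theorem of Golod, Venkov and Evens (\cite{Golod,Venkov,Evens}), the cohomology ring of a finite group is finitely generated. Quillen (\cite{Quillen}) extended this result to equivariant cohomology and made it the basis of his study of the spectrum of the ring. For a finite group scheme $G$, the corresponding statement for the coherent cohomology of the classifying stack $BG$ is due to Friedlander--Suslin over a field (\cite{FS}) and to van der Kallen over a noetherian ring (\cite{vdK}). For \'etale cohomology with torsion coefficients, Illusie--Zheng treated quotient stacks in \cite{IZ}. Hansen asked whether the $\QQ_\ell$-cohomology ring of any Artin stack of finite type with affine diagonal is finitely generated, and Nath recently proved this for smooth stacks (\cite[Question 1.1, Corollary 1.3]{Nath}). The results of \cite{IZ,Nath} require $\ell$ to be invertible on the stack.

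At the residue characteristic, the role of \'etale cohomology is played by the prismatic cohomology of Bhatt--Scholze (\cite{BS}). Let $K$ be a complete discretely valued field of characteristic zero, with ring of integers $O_K$ and perfect residue field $k$ of characteristic $p$. Put $\Sfr=W(k)[[u]]$. A smooth stack $\Xcal$ over $O_K$ has a graded $\Sfr$-algebra $H^*_\Delta(\Xcal/\Sfr)$ of prismatic cohomology. Kubrak--Prikhodko developed this theory in \cite{KP} and proved that each $H^n_\Delta(\Xcal/\Sfr)$ is a finite $\Sfr$-module when $\Xcal$ is Hodge-proper. This applies to $BG$ for any finite flat group scheme $G$ over $O_K$. In that case, prismatic cohomology interpolates between the cohomology of the finite group $G(\overline K)$ and the crystalline cohomology of $BG_k$. For these stacks, the $p$-adic counterpart of Hansen's question reads as follows.

\begin{ques1}
Is the $\Sfr$-algebra $H^*_\Delta(BG/\Sfr)$ finitely generated for every finite flat group scheme $G$ over $O_K$?
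\end{ques1}

For constant $G$, this is the theorem of Evens. The other earlier results known to us concern commutative group schemes. Totaro (\cite{Totaro}) and Antieau--Bhatt--Mathew (\cite{ABM}) computed the de Rham cohomology of $B\mu_p$ and $B\alpha_p$, and Mondal (\cite{Mondal}) related the cohomology of classifying stacks in degree two to Dieudonn\'e theory. We answer Question 1 in general, together with its equivariant version.

\begin{thm1}[Theorem \ref{thm-main}]
Let $G$ be a finite flat group scheme over $O_K$, acting on a smooth proper $O_K$-scheme $X$.
\begin{enumerate}[\upshape (1)]
\item The $\Sfr$-algebra $H^*_\Delta(BG/\Sfr)$ is finitely generated.
\item $H^*_\Delta([X/G]/\Sfr)$ is a finite module over $H^*_\Delta(BG/\Sfr)$.
\end{enumerate}
\end{thm1}

The proofs of Venkov, Quillen, Illusie--Zheng and Nath use the Chern classes of a faithful vector bundle. These classes do not suffice here, since they all vanish in the de Rham cohomology of $BG_k$ when $G_k$ is unipotent. There is also no formal way to deduce Theorem 1 from finiteness statements on the two fibers. A class on the special fiber need not lift in the direction of $u$. Its $p^j$-th power lifts modulo $(p,u^{p^j})$, but the remaining obstruction lies in the $u$-torsion of a cohomology group whose degree grows with $j$. Even for smooth proper schemes, the general estimates of Li--Liu for this torsion (\cite{LL}) depend on the degree. Our result gives a bound that does not.

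\begin{thm2}[Corollaries \ref{cor-special} and \ref{cor-torsion}]
Let $\Xcal=[X/G]$ be as in Theorem 1.
\begin{enumerate}[\upshape (1)]
\item There is an integer $N$ such that, for all $n$, the $u$-power torsion of $H^n_\Delta(\Xcal/\Sfr)$ is killed by $u^N$ and its $p$-power torsion is killed by $p^N$.
\item The Hodge--Tate and $p$-adic de Rham cohomology rings of $\Xcal$, and the crystalline cohomology ring of $\Xcal_k$, are finitely generated.
\end{enumerate}
\end{thm2}

The torsion in question can be large. In section \ref{sec-example} we give a group scheme of order $p^3$ for which, modulo $p$, the rank of the cohomology grows linearly with the degree while the number of generators of the $u$-torsion grows quadratically.

The proof relies on the fact that, after extending $K$, a Sylow subgroup of $G$ has a central series with quotients of order $p$. We argue by induction along this series, as Golod did for $p$-groups. At each step, we need a class whose restriction to the central subgroup is a periodicity generator on both fibers at once. We obtain it from Steenrod operations and the noetherian property of the preceding step. This use of Kudo's transgression theorem is borrowed from Wilkerson's work on finite connected Hopf algebras (\cite{Wilkerson}). To pass from coefficients modulo $p$ to integral coefficients, we show that the order of $G$ kills the cohomology of $BG$ in positive degrees. This replaces the usual transfer argument, and it uses deformation to the normal cone, as in the construction of prismatic cycle classes (\cite{Tang}). Our arguments are specific to global quotients, and we make no claim about arbitrary smooth proper stacks.

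The paper is organized as follows. Section 2 expresses the prismatic cohomology of $[X/G]$ as equivariant cohomology in a topos. In section 3 we bound the $p$-torsion and compute the cohomology of group schemes of order $p$. Section 4 proves finite generation modulo $p$. Section 5 contains the proofs of Theorems 1 and 2, and the example.

\section{Prismatic cohomology of quotient stacks}

\subsection{Definition}\label{sec-def}

Fix a uniformizer $\varpi$ of $O_K$, with Eisenstein polynomial $E\in\Sfr$. The Frobenius lift $\varphi$ with $\varphi(u)=u^p$ makes $(\Sfr,(E))$ a prism with $\Sfr/E=O_K$. We put $S=\Sfr/p=k[[u]]$.

Let $\Ccal$ be the opposite of the category of prisms $(A,EA)$ over $(\Sfr,(E))$ such that $A$ is flat over $\Sfr$ (with a sufficiently large bound on cardinalities). Since $\Sfr$ is noetherian, flatness is equivalent to $(p,E)$-complete flatness here. The covers in $\Ccal$ are the $(p,E)$-completely faithfully flat maps. The prism $\Sfr$ is the final object of $\Ccal$, and we denote it by $\pt$. We have sheaves of rings
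\[
\Ocal(A)=A,\qquad (\Ocal/p)(A)=A/p,\qquad \Obar(A)=\overline A=A/(p,u)=(A/E)\otimes_{O_K}k .
\]
They have no higher cohomology on objects of $\Ccal$. This follows from \cite[Corollary 3.12]{BS}, because $p,u$ is a regular sequence on each $A$.

By a \emph{smooth stack} we mean a quasi-compact algebraic stack with affine diagonal which is smooth over $O_K$. For a scheme or algebraic stack $\Ycal$ over $O_K$, define a stack on $\Ccal$ by
\[
\Ycal^\natural(A)=\Ycal(\Spf(A/E)).
\]
For a sheaf $\Fcal$ on $\Ccal_{/\Ycal^\natural}$, we write $\RG(\Ycal,\Fcal)$ for its cohomology. For $A\in\Ccal$, we write $\RG(\Ycal_A,\Fcal)$ for the cohomology of its restriction to $\Ycal^\natural\times A$.

If $Y$ is a smooth scheme, then $\RG(Y_A,\Ocal)$ is the prismatic cohomology $\RG_\Delta(Y_{A/E}/A)$ of the $p$-adic completion of $Y_{A/E}$. Indeed, for affine $Y$ both are computed by a \v{C}ech--Alexander complex, whose terms are completely flat over $A$ and hence lie in $\Ccal$ (\cite[\S4]{BS}). The same argument applies to any smooth formal scheme over $A/E$.

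By \cite[Proposition 7.11]{BS}, every quasisyntomic cover of $A/E$ is refined by $A'/E$ for some cover $A\to A'$ in $\Ccal$. Hence a smooth affine atlas $U\to\Ycal$ of a smooth stack gives a covering $U^\natural\to\Ycal^\natural$. If $U_\bullet$ is its \v{C}ech nerve, we obtain
\begin{equation}\label{eq-descent}
\RG(\Ycal_A,\Ocal)=\Tot \RG_\Delta(U_{\bullet,A/E}/A).
\end{equation}
Thus $H^*(\Ycal,\Ocal)$ is the prismatic cohomology $H^*_\Delta(\Ycal/\Sfr)$ of \cite{KP}. The complexes \eqref{eq-descent} are derived $(p,u)$-complete. We trivialize all Breuil--Kisin twists, which is possible because $\Sfr$ is local.

\subsection{Standard properties}

A vector bundle $\Vcal$ on $\Ycal_k$ defines a locally free $\Obar$-module $\Vcal^\natural$. Its value at $y\in\Ycal^\natural(A)$ is the pullback of $\Vcal$ to $\Spec\overline A$. We write $\LL$ for the cotangent complex of $\Ycal_k$ over $k$.

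\begin{proposition}\label{prop-standard}
Let $\Ycal$ be a smooth stack.
\begin{enumerate}[\upshape (1)]
\item The complex $\RG(\Ycal_A,\Vcal^\natural)$ has a functorial, exhaustive, increasing filtration with graded pieces
\[
\RG\bigl(\Ycal_k,\Vcal\otimes\textstyle\bigwedge^b\LL\bigr)\otimes_k\overline A\,[-b],\qquad b\geq0 .
\]
\item The derived base changes of $\RG(\Ycal,\Ocal)$ along
\[
\Sfr\to O_K,\qquad \Sfr\xrightarrow{\varphi}\Sfr\to O_K,\qquad \Sfr\xrightarrow{\varphi}\Sfr\to W(k),\qquad \Sfr\xrightarrow{\varphi}\Sfr\to k
\]
are respectively the Hodge--Tate and $p$-adic de Rham cohomology of $\Ycal$, and the crystalline and de Rham cohomology of $\Ycal_k$. These identifications are multiplicative.
\item Line bundles have functorial, additive first Chern classes in $H^2(\Ycal,\Ocal)$. The cohomology of the projectivization of a vector bundle of rank two on $\Ycal$ is free over $H^*(\Ycal,\Ocal)$, with basis $1$ and $h=c_1(O(1))$.
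\item Let $\Wcal$ be the blow-up of $\Ycal$ along a smooth closed substack $\Dcal$, with exceptional divisor $\Ecal$. Then the sequence
\[
H^n(\Ycal,\Ocal)\to H^n(\Wcal,\Ocal)\oplus H^n(\Dcal,\Ocal)\to H^n(\Ecal,\Ocal)
\]
is exact, where the second map is the difference of the pullbacks.
\end{enumerate}
\end{proposition}

\begin{proof}
For affine schemes, (1) is the Hodge--Tate comparison combined with the projection formula, and (2) consists of the comparison theorems of \cite[Theorem 1.8]{BS}. For (3), see \cite[\S7 and \S9.1]{BL}. These results are functorial at the level of complexes, so they extend to stacks by \eqref{eq-descent}. In (1) we also use flat descent for the exterior powers of the cotangent complex (\cite[Theorem 3.1]{BMS2}). The filtration remains exhaustive after totalization, because its $b$-th graded piece lies in degrees $\geq b$.

For (4), we claim that $\RG(-,\Ocal)$ takes the blow-up square to a homotopy cartesian square. Blow-ups commute with smooth base change, so we may assume that $\Ycal$ is a scheme. By derived Nakayama, we may replace $\Ocal$ by $\Obar$. By (1), the claim then follows from the blow-up formula for the Hodge cohomology of smooth $k$-schemes (\cite[Chapter IV, \S1]{Gros}).
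\end{proof}

\subsection{Quotients by finite flat group schemes}

Let $G$ be a finite flat group scheme over $O_K$ acting on a smooth proper scheme $X$, and put $\Xcal=[X/G]$. This is a smooth stack, even when $G$ is not smooth.

\begin{lemma}\label{lem-bc}
Let $\Fcal$ be one of $\Ocal$, $\Ocal/p$, $\Obar$. Then $H^n(\Xcal,\Fcal)$ is a finite $\Sfr$-module for each $n$, and $H^n(\Xcal_A,\Fcal)=H^n(\Xcal,\Fcal)\otimes_\Sfr A$ for all $A\in\Ccal$.
\end{lemma}

\begin{proof}
We recall the argument (see also \cite{KP}). Coherent sheaves on $\Xcal_k$ have finite-dimensional cohomology in each degree, because the schemes $X_k\times G_k^i$ are proper. The complex $\bigwedge^b\LL$ is perfect and lies in non-negative degrees. Hence $H^n(\Xcal,\Obar)$ is finite-dimensional by Proposition \ref{prop-standard}(1). We have injections
\begin{equation}\label{eq-inj}
H^*(\Xcal,\Ocal/p)/u\hookrightarrow H^*(\Xcal,\Obar),\qquad H^*(\Xcal,\Ocal)/p\hookrightarrow H^*(\Xcal,\Ocal/p).
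\end{equation}
The cohomology groups are derived complete, so derived Nakayama gives the first assertion. It follows that $\RG(\Xcal,\Ocal)\otimes_\Sfr A$ is derived complete. Its map to $\RG(\Xcal_A,\Ocal)$ is an isomorphism modulo $(p,u)$ by Proposition \ref{prop-standard}(1), hence is an isomorphism. The second assertion follows from the flatness of $A$.
\end{proof}

A torsor under a finite flat group scheme is a syntomic cover. By section \ref{sec-def}, it is therefore trivial locally on $\Ccal$. Thus $\Xcal^\natural=[X^\natural/G^\natural]$, and sheaves on $(BG)^\natural$ are sheaves on $\Ccal$ with an action of $G^\natural$. In particular, $H^0(BG,\Ocal)=\Sfr$. For a representation $V$ of $G_k$ (always finite-dimensional), the sheaf $V^\natural$ is $V\otimes_k\Obar$, on which $G(A/E)$ acts through $G(\overline A)$. For the same reason, $G\mapsto G^\natural$ preserves short exact sequences.

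\begin{lemma}\label{lem-direct}
Let $Z\subset G$ be a central finite flat subgroup, put $Q=G/Z$, and let $\pi\colon BG\to BQ$ be the projection. For $\Fcal$ as in Lemma \ref{lem-bc}, we have
\[
R^b\pi_*\Fcal=H^b(BZ,\Fcal)\otimes_\Sfr\Ocal,
\]
with the trivial action of $Q^\natural$. This identification is compatible with products.
\end{lemma}

\begin{proof}
The underlying sheaf of $R^b\pi_*\Fcal$ is associated to $A\mapsto H^b((BZ)_A,\Fcal)$, which is computed by Lemma \ref{lem-bc}. The action is induced by the conjugation action of $G^\natural$ on $Z^\natural$ and by its action on $\Fcal$. Both are trivial.
\end{proof}

\begin{lemma}\label{lem-relative}
Let $f\colon\Xcal\to BG$ be the projection. In the derived category of $\Obar$-modules on $(BG)^\natural$, the complex $Rf_*\Obar$ is a finite iterated extension of shifts of sheaves $V^\natural$, for representations $V$ of $G_k$.
\end{lemma}

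\begin{proof}
A $G$-torsor over $A/E$ defines a twisted form $X'$ of $X_{A/E}$, and the value of $Rf_*\Obar$ on this torsor is $\RG_\Delta(X'/A)\otimes^L_\Sfr k$. The Hodge--Tate filtration is functorial in $A$ and $X'$. It therefore defines a finite filtration of $Rf_*\Obar$ whose graded pieces have values $\RG(X'_{\overline A},\Omega^b)[-b]$. The cohomology sheaves of these graded pieces are the sheaves $H^a(X_k,\Omega^b)^\natural$, and only finitely many of them are nonzero.
\end{proof}

\subsection{Extension of the base field}\label{sec-field}

We say that $G$ is \emph{split} if $k$ is algebraically closed, $K$ contains the $p$-th roots of unity, and $G_K$ is constant. Any $G$ becomes split over a finite extension $K'$ of the completed maximal unramified extension of $K$. Let $\Sfr'$ be a Breuil--Kisin prism for $K'$.

\begin{lemma}\label{lem-field}
Each of the following assertions holds over $K$ as soon as it holds over $K'$.
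\begin{enumerate}[\upshape (1)]
\item $H^*(BG,\Ocal)$ is a finitely generated algebra.
\item $H^*(\Xcal,\Ocal)$ is a finite module over $H^*(BG,\Ocal)$.
\item $H^n(BG,\Ocal)$ is killed by the order of $G$ for all $n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a completed algebraic closure of $K'$, and $\Ainf=W(O_C^\flat)$. Compatible $p$-power roots of the uniformizers define maps of prisms $\Sfr\to\Ainf$ and $\Sfr'\to\Ainf$. They are local and flat (\cite[Lemma 4.30]{BMS1}), hence faithfully flat. By Lemma \ref{lem-bc} and \eqref{eq-descent}, there is an isomorphism of graded algebras
\[
H^*_\Delta(\Xcal/\Sfr)\otimes_\Sfr\Ainf\simeq H^*_\Delta(\Xcal_{O_{K'}}/\Sfr')\otimes_{\Sfr'}\Ainf,
\]
compatible with the one for $BG$. All three properties are preserved and detected by faithfully flat base change.
\end{proof}

If $G$ is split, the schematic closure of a subgroup of $G(K)$ is a split finite flat subgroup of $G$. By flatness, the closure of a normal (resp.\ central) subgroup is normal (resp.\ central), and the quotient is again split. In particular, a nontrivial split group scheme of $p$-power order has a normal subgroup of index $p$ and a central subgroup of order $p$.

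\section{Torsion and groups of order \texorpdfstring{$p$}{p}}

\subsection{Classes that vanish on a divisor}

The following lemma is the only consequence of the existence of Gysin maps that we need. We prove it directly.

\begin{lemma}\label{lem-divisor}
Let $\Ycal$ be a smooth stack and $\Dcal\subset\Ycal$ a divisor which is smooth over $O_K$. If $y\in H^*(\Ycal,\Ocal)$ restricts to zero on $\Dcal$, then $y\cdot c_1(O(\Dcal))=0$.
\end{lemma}

\begin{proof}
Let $\Wcal$ be the blow-up of $\Ycal\times\PP^1$ along $\Dcal\times\{0\}$. Let $\Ecal$ be the exceptional divisor and $\rho\colon\Wcal\to\Ycal$ the projection. Put $w=\rho^*y\cdot c_1(O(\Ecal))$. The map $\Ecal\to\Ycal$ factors through $\Dcal$, so $w$ restricts to zero on $\Ecal$. By Proposition \ref{prop-standard}(4), the class $w$ is the pullback of a class on $\Ycal\times\PP^1$. Write this class as $a+a'h$ with $a,a'\in H^*(\Ycal,\Ocal)$.

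The sections $0$ and $\infty$ of $\Ycal\times\PP^1$ lift to sections $s_0$ and $s_\infty$ of $\rho$, with $s_0^*O(\Ecal)=O(\Dcal)$ and $s_\infty^*O(\Ecal)$ trivial. The class $h$ vanishes on both sections. Hence
\[
y\cdot c_1(O(\Dcal))=s_0^*w=a=s_\infty^*w=0. \qedhere
\]
\end{proof}

\subsection{Annihilation by the order}

We use the following well-known description of group schemes of order $p$.

\begin{lemma}\label{lem-orbit}
Let $Q$ be a split group scheme of order $p$. Then $Q$ has a representation of rank two such that, for the resulting action on $\PP^1_{O_K}$, the orbit map of some section is a closed immersion $Q\hookrightarrow\PP^1_{O_K}$.
\end{lemma}

\begin{proof}
The Cartier dual of $Q$ is finite over $O_K$, so an isomorphism $Q_K\simeq\mu_{p,K}$ extends to a character $\chi$ of $Q$. In the coordinate ring of $Q$, write $\chi-1=\lambda x$, where $\lambda\in O_K$ is nonzero and $x$ is not divisible by $\varpi$. By flatness, $x(gg')=x(g)+\chi(g)x(g')$. Thus
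\[
g\longmapsto\begin{pmatrix}\chi(g)&x(g)\\0&1\end{pmatrix}
\]
is a representation, and $Q$ acts on $\PP^1$ by $t\mapsto\chi(g)t+x(g)$. The orbit map of $0$ is $x$. The stabilizer of $0$ in $Q_k$ is a proper subgroup scheme, since $x$ is nonzero modulo $\varpi$. Its order divides $p$, so it is trivial. Hence the orbit map is a closed immersion on the special fiber, and therefore over $O_K$ by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop-order}
If $G$ is split of order $p^m$, then $p^m$ kills $H^n(BG,\Ocal)$ for all $n>0$.
\end{proposition}

\begin{proof}
For $m=0$ these groups vanish. Suppose $m>0$, and let $G'\subset G$ be a normal subgroup with quotient $Q$ of order $p$. By induction, it suffices to show that $py=0$ for every class $y\in H^*(BG,\Ocal)$ whose restriction to $BG'$ is zero.

Let $G$ act on $\PP^1$ through $Q$ as in Lemma \ref{lem-orbit}. Then $\Ycal=[\PP^1/G]$ is the projectivization of a vector bundle of rank two on $BG$. It contains the divisor $\Dcal=[Q/G]=BG'$, which is smooth over $O_K$ and has degree $p$ over $BG$. The line bundle $O(\Dcal)$ differs from $O(p)$ by a line bundle on $BG$, so $c_1(O(\Dcal))=ph+a$ with $a\in H^2(BG,\Ocal)$. Lemma \ref{lem-divisor} gives $pyh+ya=0$. Since $1,h$ is a basis, we conclude that $py=0$.
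\end{proof}

\subsection{Groups of order \texorpdfstring{$p$}{p}}

Let $Z$ be a split group scheme of order $p$. Then $Z_k$ is one of $\ZZ/p$, $\mu_p$ and $\alpha_p$. In each case, the de Rham cohomology of $BZ_k$ is one-dimensional in every degree $n\geq 0$, and multiplication by a nonzero class of degree two is injective. This is classical for $\ZZ/p$. For $\mu_p$ and $\alpha_p$, see \cite{Totaro} and \cite[\S4]{ABM}. By Proposition \ref{prop-standard}(2), the ring $H^*(BZ,\Obar)$ has the same two properties.

\begin{proposition}\label{prop-cyclic}
Let $Z$ be split of order $p$.
\begin{enumerate}[\upshape (1)]
\item We have $H^*(BZ,\Ocal)=\Sfr[z]/(pz)$, where $z$ has degree two.
\item For all $n\geq0$, the $S$-module $H^n(BZ,\Ocal/p)$ is free of rank one.
\item For $\Fcal=\Ocal/p$ or $\Obar$ and all $n\geq 0$, multiplication by $z$ is an isomorphism $H^n(BZ,\Fcal)\to H^{n+2}(BZ,\Fcal)$.
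\end{enumerate}
\end{proposition}

\begin{proof}
The ring $\Sfr$ is regular, so the truncations $\tau_{\leq r}\RG(BZ,\Ocal)$ are perfect by Lemma \ref{lem-bc}. Represent such a truncation by a minimal complex of finite free modules. In degrees $n\leq r-2$, the rank of its $n$-th term is $\dim_k H^n(BZ,\Obar)$. Taking $r$ large, we see that in any given range of degrees the cohomology is computed by a complex
\[
\Sfr\xrightarrow{a_0}\Sfr\xrightarrow{a_1}\Sfr\xrightarrow{a_2}\cdots,\qquad a_n\in(p,u),
\]
starting in degree zero.

Since $H^0\neq0$, we have $a_0=0$. Suppose that $n>0$ and $a_{n-1}=0$. Then $H^n$ is a submodule of $\Sfr$, and it is killed by $p$ by Proposition \ref{prop-order}. Thus $H^n=0$, so $a_n\neq0$ and $a_{n+1}=0$. The module $H^{n+1}=\Sfr/a_n$ is nonzero and killed by $p$, so $a_n$ is $p$ times a unit. By induction, the differentials are $0,p,0,p,\dots$ up to units. This gives the additive structure in (1), as well as (2). It also shows that $H^n(BZ,\Ocal/p)/u=H^n(BZ,\Obar)$.

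A generator $z$ of $H^2(BZ,\Ocal)$ has nonzero image in $H^2(BZ,\Obar)$. Hence (3) holds for $\Obar$, and then for $\Ocal/p$ by Nakayama's lemma. It follows that $z^i$ generates $H^{2i}(BZ,\Ocal)$, which completes the proof of (1).
\end{proof}

\section{Finite generation modulo \texorpdfstring{$p$}{p}}

\subsection{Steenrod operations}

For a morphism $\Ycal'\to\Ycal$, let $H^*(\Ycal,\Ycal';\Fcal)$ denote the cohomology of the homotopy fiber of $\RG(\Ycal,\Fcal)\to\RG(\Ycal',\Fcal)$. There is a connecting map
\[
\delta\colon H^n(\Ycal',\Fcal)\to H^{n+1}(\Ycal,\Ycal';\Fcal),
\]
whose kernel consists of the classes that extend to $\Ycal$. For $\Fcal=\Ocal/p$, it is linear over $H^*(\Ycal,\Ocal/p)$ up to the usual sign.

Since $\Ocal/p$ is a sheaf of commutative $\FF_p$-algebras, $\RG(\Ycal,\Ocal/p)$ is functorially an $E_\infty$-algebra over $\FF_p$. The homotopy fibers above are non-unital $E_\infty$-algebras. By \cite[\S\S1--3]{May}, the absolute and relative cohomology groups with coefficients in $\Ocal/p$ therefore carry additive operations $P^i$ of degree $2i(p-1)$. For $p=2$, we write $P^i$ for $\mathrm{Sq}^{2i}$. We use only the following properties.
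\begin{enumerate}[\upshape (a)]
\item The operations commute with pullback.
\item They commute with $\delta$, up to sign.
\item If $y$ has degree $2i$, then $P^iy=y^p$.
\end{enumerate}
In particular, we do not assume that the $P^i$ are $S$-linear or that $P^0$ is the identity.

\subsection{Extending the periodicity class}

Let $G$ be split, let $Z\subset G$ be central of order $p$, and let $\pi\colon BG\to BQ$ be the projection, where $Q=G/Z$. The fiber of $\pi$ over the base point is $BZ$, so $\pi$ induces a map
\[
\pi^*\colon H^*(BQ,\pt;\Fcal)\to H^*(BG,BZ;\Fcal).
\]
Let $z\in H^2(BZ,\Ocal)$ be as in Proposition \ref{prop-cyclic}. We denote its reduction modulo $p$ by the same letter.

\begin{lemma}\label{lem-transgression}
For every $j\geq0$, there is a class $\theta_j\in H^{2p^j+1}(BQ,\pt;\Ocal/p)$ such that $\delta(z^{p^j})=\pi^*\theta_j$.
\end{lemma}

\begin{proof}
Put $\Kcal=R\pi_*\Ocal$. Then $H^*(\pt,\Kcal)=H^*(BZ,\Ocal)$ and $H^*(BQ,\pt;\Kcal)=H^*(BG,BZ;\Ocal)$. By Lemma \ref{lem-direct} and Proposition \ref{prop-cyclic}, there is a distinguished triangle
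\[
\Ocal\to\tau_{\leq2}\Kcal\to(\Ocal/p)\,z\,[-2]\to ,
\]
where $Q^\natural$ acts trivially on $(\Ocal/p)z$. View $z$ as an element of $H^2(\pt,\tau_{\leq2}\Kcal)$, and consider $\delta z\in H^3(BQ,\pt;\tau_{\leq2}\Kcal)$. Its image in $H^1(BQ,\pt;(\Ocal/p)z)$ is zero, because the section $z$ of $(\Ocal/p)z$ is invariant and so extends to $BQ$. Hence $\delta z$ comes from $H^3(BQ,\pt;\Ocal)$. Mapping to $\Kcal$ and reducing modulo $p$, we obtain $\theta_0$.

Given $\theta_j$, properties (a), (b) and (c) yield
\[
\delta(z^{p^{j+1}})=\delta\bigl(P^{p^j}(z^{p^j})\bigr)=\pm P^{p^j}(\pi^*\theta_j)=\pm\pi^*(P^{p^j}\theta_j).
\]
We may therefore take $\theta_{j+1}=\pm P^{p^j}\theta_j$.
\end{proof}

\begin{proposition}\label{prop-extend}
Assume that the ring $H^*(BQ,\Ocal/p)$ is noetherian. Then for some $j$ there is a class $\xi\in H^{2p^j}(BG,\Ocal/p)$ whose restriction to $BZ$ is $z^{p^j}$.
\end{proposition}

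\begin{proof}
The module $H^*(BQ,\pt;\Ocal/p)$ is the ideal of elements of positive degree in $H^*(BQ,\Ocal/p)$. The chain of ideals $(\theta_0,\dots,\theta_j)$ is stationary. For some $j$, we can therefore write
\[
\theta_j=\sum_{i<j}a_i\theta_i,\qquad a_i\in H^{2p^j-2p^i}(BQ,\Ocal/p).
\]
Each $a_i$ has positive even degree. The map $BZ\to BQ$ factors through $\pt$, so $\pi^*a_i$ restricts to zero on $BZ$. By Lemma \ref{lem-transgression} and the linearity of $\delta$, we get
\[
\delta(z^{p^j})=\sum_{i<j}\pi^*a_i\cdot\delta(z^{p^i})=\sum_{i<j}\delta\bigl((\pi^*a_i)|_{BZ}\cdot z^{p^i}\bigr)=0 .
\]
Thus $z^{p^j}$ extends to $BG$.
\end{proof}

It is essential that the restriction of $\xi$ is $z^{p^j}$ itself, rather than its product with a power of $u$. This is what makes $\xi$ useful on the special fiber.

\subsection{The induction}

\begin{theorem}\label{thm-modp}
Let $G$ be split of order $p^m$. There are homogeneous classes $\xi_1,\dots,\xi_m\in H^*(BG,\Ocal/p)$ of positive even degree such that the following are finite modules over the polynomial ring $S[\xi_1,\dots,\xi_m]$:
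\begin{enumerate}[\upshape (1)]
\item the ring $H^*(BG,\Ocal/p)$;
\item the module $H^*(BG,V^\natural)$, for every representation $V$ of $G_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $m=0$ is clear. Suppose $m>0$. Choose a central subgroup $Z$ of order $p$, and apply the induction hypothesis to $Q=G/Z$. We obtain classes $\xi_1,\dots,\xi_{m-1}$, which we pull back to $BG$. Put $\Lambda=S[\xi_1,\dots,\xi_{m-1}]$. The ring $H^*(BQ,\Ocal/p)$ is finite over $\Lambda$, hence noetherian. By Proposition \ref{prop-extend}, there is a class $\xi_m$ of degree $2d>0$ which restricts to $z^d$.

First let $\Fcal$ be either $\Ocal/p$, or $V^\natural$ for a representation $V$ of $Q_k$. We view $\Fcal$ as a sheaf on both $BQ$ and $BG$. By Lemma \ref{lem-direct} and Proposition \ref{prop-cyclic}, we have $R^b\pi_*\Fcal\simeq\Fcal$ for all $b\geq0$, and
\[
\xi_m\colon R^b\pi_*\Fcal\longrightarrow R^{b+2d}\pi_*\Fcal
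\]
is an isomorphism for all $b\geq 0$. For $V^\natural$, this follows from the case of $\Obar$ by the projection formula.

Let $\Fcal'$ be the cone of $\xi_m\colon\Fcal[-2d]\to\Fcal$ in the derived category of $\Ocal/p$-modules on $BG$. The cohomology sheaves of $R\pi_*\Fcal'$ are isomorphic to $\Fcal$ in degrees $0,\dots,2d-1$, and they vanish in all other degrees. By induction, $H^*(BQ,\Fcal)$ is finite over $\Lambda$. Hence so is $H^*(BG,\Fcal')$, and therefore also its submodule
\[
H^*(BG,\Fcal)\big/\xi_mH^*(BG,\Fcal).
\]
By induction on the degree, lifts of homogeneous generators of this quotient generate $H^*(BG,\Fcal)$ over $\Lambda[\xi_m]$. This proves (1), and it proves (2) when $Z_k$ acts trivially on $V$.

It remains to treat the other representations. The functor $V\mapsto V^\natural$ is exact, so we may assume that $V$ is simple. The subspace $V^{Z_k}$ is a subrepresentation, so the only remaining case is $V^{Z_k}=0$. Then $Z_k$ is not unipotent, and hence $Z_k=\mu_p$. The complexes $\bigwedge^b\LL$ on $B\mu_p$ have weight zero, because $\mu_p$ is commutative. Since $\mu_p$ is linearly reductive, we get $\RG(B\mu_p,V\otimes\bigwedge^b\LL)=0$ for all $b$. Proposition \ref{prop-standard}(1) now gives $\RG((BZ)_A,V^\natural)=0$ for all $A\in\Ccal$. Thus $R\pi_*V^\natural=0$, and $H^*(BG,V^\natural)=0$.
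\end{proof}

\begin{corollary}\label{cor-modp}
In the situation of Theorem \ref{thm-modp}, let $X$ be a smooth proper $G$-scheme. Then $H^*([X/G],\Obar)$ is finite over $S[\xi_1,\dots,\xi_m]$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm-modp}(2) with Lemma \ref{lem-relative}.
\end{proof}

\section{The integral cohomology ring}

\subsection{Main result}

We first lift powers of the classes $\xi_i$, by the classical Bockstein argument.

\begin{lemma}\label{lem-lift}
Let $G$ be split of order $p^m$, and let $\xi\in H^*(BG,\Ocal/p)$ be homogeneous of even degree. Then $\xi^{p^m}$ lifts to $H^*(BG,\Ocal)$.
\end{lemma}

\begin{proof}
For $r\geq1$, the surjection $\Ocal/p^{r+1}\to\Ocal/p^r$ has square-zero kernel isomorphic to $\Ocal/p$. Its connecting map $\beta\colon H^*(BG,\Ocal/p^r)\to H^{*+1}(BG,\Ocal/p)$ is a derivation. For $y$ of even degree, we get $\beta(y^p)=py^{p-1}\beta(y)=0$, so $y^p$ lifts to $\Ocal/p^{r+1}$. By induction, $\xi^{p^m}$ lifts to a class $y$ with coefficients in $\Ocal/p^{m+1}$.

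Let $\partial_r$ be the connecting map of $0\to\Ocal\xrightarrow{p^r}\Ocal\to\Ocal/p^r\to0$. Comparing these sequences for $r=m+1$ and $r=1$ gives
\[
\partial_1(\xi^{p^m})=p^m\,\partial_{m+1}(y).
\]
The right-hand side vanishes by Proposition \ref{prop-order}.
\end{proof}

\begin{theorem}\label{thm-main}
Let $G$ be a finite flat group scheme over $O_K$, acting on a smooth proper $O_K$-scheme $X$.
\begin{enumerate}[\upshape (1)]
\item The $\Sfr$-algebra $H^*_\Delta(BG/\Sfr)$ is finitely generated.
\item $H^*_\Delta([X/G]/\Sfr)$ is a finite module over $H^*_\Delta(BG/\Sfr)$.
\item For all $n>0$, the order of $G$ kills $H^n_\Delta(BG/\Sfr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-field}, we may assume that $G$ is split. Put $\Xcal=[X/G]$.

Assume first that $G$ has order $p^m$. Then (3) is Proposition \ref{prop-order}. Let $\xi_1,\dots,\xi_m$ be as in Theorem \ref{thm-modp}. By Lemma \ref{lem-lift}, we can choose lifts $\eta_i\in H^*(BG,\Ocal)$ of the classes $\xi_i^{p^m}$. Consider the polynomial ring $\Lambda=\Sfr[\eta_1,\dots,\eta_m]$. By Corollary \ref{cor-modp}, the module $H^*(\Xcal,\Obar)$ is finite over $\Lambda$. By \eqref{eq-inj}, so is $H^*(\Xcal,\Ocal/p)/u$.

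Lift finitely many homogeneous generators of this quotient, and let $N\subset H^*(\Xcal,\Ocal/p)$ be the graded $\Lambda$-submodule that they generate. In each degree $n$, we have
\[
H^n(\Xcal,\Ocal/p)=N^n+uH^n(\Xcal,\Ocal/p).
\]
The left-hand side is finite over $S$ by Lemma \ref{lem-bc}, so it equals $N^n$ by Nakayama's lemma. Hence $H^*(\Xcal,\Ocal/p)$ is finite over $\Lambda$. The same argument, applied to the second injection in \eqref{eq-inj}, shows that $H^*(\Xcal,\Ocal)$ is finite over $\Lambda$. This proves (2), and the case $X=\Spec O_K$ gives (1).

Now let $G$ be any split group scheme. Its identity component $G^\circ$ has $p$-power order, and $G/G^\circ$ is constant. Let $G'\subset G$ be the preimage of a Sylow $p$-subgroup of $G/G^\circ$. Then $G'$ is split of $p$-power order, and $G^\natural/G'^\natural$ is a constant finite sheaf whose cardinality $c$ is prime to $p$. Put
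\[
R=H^*(BG,\Ocal),\quad R'=H^*(BG',\Ocal),\quad M=H^*(\Xcal,\Ocal),\quad M'=H^*([X/G'],\Ocal).
\]
There are transfer maps $\tr\colon R'\to R$ and $\tr\colon M'\to M$, whose compositions with restriction are multiplication by the unit $c$. In particular, restriction is injective, and (3) follows.

For $r'\in R'$ and $y\in M$, the projection formula reads $\tr(r'y)=\tr(r')y$. Hence $\tr(R'N)=N$ for every $R$-submodule $N\subset M$. By the first part of the proof, $M'$ is a noetherian $R'$-module. It follows that $M$ is a noetherian $R$-module, which gives (2). Taking $X=\Spec O_K$, we see that the ideal $R^{>0}$ is generated by finitely many homogeneous elements. These generate $R$ as an algebra over $R^0=\Sfr$.
\end{proof}

\subsection{Consequences}

We keep the notation of Theorem \ref{thm-main}, and put $\Xcal=[X/G]$ and $R=H^*(BG,\Ocal)$. The ring $R$ is graded-commutative and finitely generated. It is therefore finite over the commutative subalgebra $R_0$ generated by the squares of a finite set of homogeneous generators of positive degree. In particular, $R$ is noetherian.

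\begin{corollary}\label{cor-special}
For every finite $\Sfr$-module $D$, the cohomology of $\RG(\Xcal,\Ocal)\otimes^L_\Sfr D$ is a finite $R$-module. In particular, the Hodge--Tate and $p$-adic de Rham cohomology rings of $\Xcal$ are finitely generated over $O_K$, and the crystalline cohomology ring of $\Xcal_k$ is finitely generated over $W(k)$.
\end{corollary}

\begin{proof}
The module $D$ has a finite resolution by finite free $\Sfr$-modules. The first assertion follows from Theorem \ref{thm-main} by induction on the length of this resolution. The second follows from Proposition \ref{prop-standard}(2), since the ring maps appearing there are finite.
\end{proof}

\begin{corollary}\label{cor-torsion}
There is an integer $N$ such that, for all $n$:
\begin{enumerate}[\upshape (1)]
\item $u^N$ kills the $u$-power torsion of $H^n(\Xcal,\Ocal)$ and of $H^n(\Xcal,\Ocal/p)$;
\item $p^N$ kills the $p$-power torsion of $H^n(\Xcal,\Ocal)$.
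\end{enumerate}
Moreover, the series $\sum_{n\geq0}\length\bigl(H^n(\Xcal,\Ocal/p)[u^\infty]\bigr)\,t^n$ is a rational function of $t$.
\end{corollary}

\begin{proof}
In each case, the direct sum over $n$ of the torsion submodules is an $R$-submodule of a finite $R$-module. It is therefore finitely generated, which gives $N$. The graded module $H^*(\Xcal,\Ocal/p)[u^\infty]$ is then finite over $R_0/(p,u^N)$. This is a finitely generated graded algebra over an artinian ring, so the last assertion follows from the Hilbert--Serre theorem.
\end{proof}

\subsection{A Heisenberg group}\label{sec-example}

We close with an example in which the $u$-torsion is larger than the free part. Assume that $k$ is algebraically closed and that $K$ contains a primitive $p$-th root of unity $\zeta$. Let $G$ be the scheme $\mu_p\times\ZZ/p\times\ZZ/p$ with the group law
\[
(t,a,b)\cdot(t',a',b')=(tt'\zeta^{ab'},\,a+a',\,b+b').
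\]
Its generic fiber is a nonabelian group $\Gamma$ of order $p^3$. Since $\zeta$ reduces to $1$, its special fiber is the commutative group scheme $\mu_p\times(\ZZ/p)^2$.

Let $r_n$ be the rank of the $S$-module $H^n(BG,\Ocal/p)$, and let $t_n$ be the minimal number of generators of its torsion submodule. By the \'etale comparison theorem (\cite[Theorem 1.8]{BS}, extended to stacks in \cite{KP}), we have $r_n=\dim H^n(\Gamma,\FF_p)$. The group $\Gamma$ has $p$-rank two, so $r_n=O(n)$ by \cite{Quillen}. On the other hand, the K\"unneth formula on the special fiber gives
\[
r_n+t_n+t_{n+1}=\dim_kH^n(BG,\Obar)=\binom{n+2}{2}.
\]
Hence $t_n+t_{n+1}$ is asymptotic to $n^2/2$. Most of the cohomology of $BG$ is therefore invisible on the generic fiber. By Corollary \ref{cor-torsion}, all of this torsion is nevertheless killed by a single power of $u$.

\begin{thebibliography}{BMS19}

\bibitem[ABM21]{ABM}
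B.~Antieau, B.~Bhatt and A.~Mathew, Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$, Forum Math. Sigma 9 (2021), Paper No. e49.

\bibitem[BL22]{BL}
B.~Bhatt and J.~Lurie, Absolute prismatic cohomology, 2022, preprint, arXiv:2201.06120.

\bibitem[BMS18]{BMS1}
B.~Bhatt, M.~Morrow and P.~Scholze, Integral $p$-adic Hodge theory, Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem[BMS19]{BMS2}
B.~Bhatt, M.~Morrow and P.~Scholze, Topological Hochschild homology and integral $p$-adic Hodge theory, Publ. Math. IH\'ES 129 (2019), 199--310.

\bibitem[BS22]{BS}
B.~Bhatt and P.~Scholze, Prisms and prismatic cohomology, Ann. of Math. 196 (2022), 1135--1275.

\bibitem[Eve61]{Evens}
L.~Evens, The cohomology ring of a finite group, Trans. Amer. Math. Soc. 101 (1961), 224--239.

\bibitem[FS97]{FS}
E.~Friedlander and A.~Suslin, Cohomology of finite group schemes over a field, Invent. Math. 127 (1997), 209--270.

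\bibitem[Gol59]{Golod}
E.~Golod, The cohomology ring of a finite $p$-group, Dokl. Akad. Nauk SSSR 125 (1959), 703--706.

\bibitem[Gro85]{Gros}
M.~Gros, Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique, M\'em. Soc. Math. France 21 (1985).

\bibitem[IZ16]{IZ}
L.~Illusie and W.~Zheng, Quotient stacks and equivariant \'etale cohomology algebras: Quillen's theory revisited, J. Algebraic Geom. 25 (2016), 289--400.

\bibitem[KP21]{KP}
D.~Kubrak and A.~Prikhodko, $p$-adic Hodge theory for Artin stacks, 2021, arXiv:2105.05319.

\bibitem[LL23]{LL}
S.~Li and T.~Liu, On the $u^\infty$-torsion submodule of prismatic cohomology, Compositio Math. 159 (2023).

\bibitem[May70]{May}
J.~P.~May, A general algebraic approach to Steenrod operations, in The Steenrod algebra and its applications, vol. 168 of Lecture Notes in Math., Springer, 1970, pp. 153--231.

\bibitem[Mon21]{Mondal}
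S.~Mondal, Dieudonn\'e theory via cohomology of classifying stacks, Forum Math. Sigma 9 (2021).

\bibitem[Nat26]{Nath}
A.~Nath, Finite generation in cohomology of Artin stacks, 2026, preprint, arXiv:2612.48770.

\bibitem[Qui71]{Quillen}
D.~Quillen, The spectrum of an equivariant cohomology ring I, II, Ann. of Math. 94 (1971), 549--602.

\bibitem[Tan22]{Tang}
L.~Tang, Syntomic cycle classes and prismatic Poincar\'e duality, 2022, arXiv:2210.14279.

\bibitem[Tot18]{Totaro}
B.~Totaro, Hodge theory of classifying stacks, Duke Math. J. 167 (2018), 1573--1621.

\bibitem[vdK22]{vdK}
W.~van der Kallen, A Friedlander--Suslin theorem over a noetherian base ring, 2022, arXiv:2212.14600.

\bibitem[Ven59]{Venkov}
B.~Venkov, Cohomology algebras for some classifying spaces, Dokl. Akad. Nauk SSSR 127 (1959), 943--944.

\bibitem[Wil81]{Wilkerson}
C.~Wilkerson, The cohomology algebras of finite dimensional Hopf algebras, Trans. Amer. Math. Soc. 264 (1981), 137--150.

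\end{thebibliography}

\end{document}
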